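# A direct proof of the central limit theorem for conditionally non-central Fisher matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the central limit theorem of Bodnar, Dette and Parolya for linear spectral statistics of the Fisher matrix that arises in testing the independence of two large normal vectors. The known proof combines three central limit theorems from random matrix theory. We give a proof that uses none of them. One identity, obtained by Gaussian integration by parts in the rows of the data matrix, yields the limiting spectral distribution, the bias, the covariance and the asymptotic normality. The alternative may have arbitrary rank, and the argument extends to smooth test functions. The mean and covariance are expressed through a single analytic function and correct the printed formulas.

## 1. Introduction

Whether two groups of variables are independent is a basic question of multivariate analysis, and in many applications the group sizes are comparable with the sample size. For normal data the classical criteria are linear spectral statistics of a Fisher matrix. Their null distribution in large dimension follows from Zheng (2012). See also Jiang et al. (2013) and, for regularized versions, Yang and Pan (2015) and Li (2026).

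Less is known under the alternative. Bao et al. (2019) studied the largest eigenvalues for alternatives of finite rank. For arbitrary rank, the limiting distribution of the sample canonical correlations was studied by Bai et al. (2022) and, without normality, by Zhang (2023). The central limit theorem (CLT) for arbitrary rank is due to Bodnar, Dette and Parolya (2019), referred to below as BDP. They separate three layers of randomness by conditioning, apply the CLTs of Zheng et al. (2015), Yao (2013) and Bai and Silverstein (2004) to these layers, and merge the results. We are not aware of another proof.

In this paper all the randomness is treated at once. We integrate by parts in one pair of rows of the data matrix at a time. For a suitable choice of four vector fields, the resulting identities close on a single scalar unknown. Testing the closed identity against its own residual gives tightness, and testing it against an exponential gives the Gaussian limit. The only result on random matrices needed is the standard bound on the extreme singular values of a Gaussian matrix.

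The general tools are not ours. Deriving a differential equation for the characteristic function by integration by parts follows Johansson (1998) and Lytova and Pastur (2009). The passage to smooth test functions through bounds polynomial in $1/|\operatorname{Im}z|$ follows Haagerup and Thorbjørnsen (2005) and Najim and Yao (2016). The continuity argument in Lemma 4 is a standard one. Zhang (2023) also differentiates the projections onto the row spaces, in order to prove universality of the limiting distribution.

Section 2 introduces the model and Section 3 states the null distributions. Section 4 contains the main result, Theorem 3. The constants printed in BDP cannot hold as they stand (Remark 2), so it is the corrected statement that we prove. Our comparisons refer to the arXiv text of BDP. All proofs are given in Section 5.

## 2. The independence problem

Let $\mathbf x_1,\dots,\mathbf x_n$ be independent $\mathcal N_p(\mathbf 0,\boldsymbol\Sigma)$ vectors with $\boldsymbol\Sigma$ positive definite. Partition $\boldsymbol\Sigma$ and $\sum_j\mathbf x_j\mathbf x_j^\top$ into blocks $\boldsymbol\Sigma_{ij}$ and $\mathbf S_{ij}$ according to $p=p_1+p_2$. The null hypothesis is $H_0:\boldsymbol\Sigma_{12}=\mathbf O$. Put
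$$
\mathbf W=\frac{\mathbf S_{21}\mathbf S_{11}^{-1}\mathbf S_{12}}{p_1},\qquad 
\mathbf T=\frac{\mathbf S_{22}-\mathbf S_{21}\mathbf S_{11}^{-1}\mathbf S_{12}}{n-p_1}.
$$
Let $v_1\ge\dots\ge v_{p_2}$ be the eigenvalues of $\mathbf W\mathbf T^{-1}$ and $F_n$ their empirical distribution. We assume throughout that
$$
y_j=p_j/n\to c_j>0,\qquad c_1+c_2<1 .
$$
This is the regime of BDP, in which $\gamma_1=c_2/c_1\in(0,\infty)$ and $\gamma_2=c_2/(1-c_1)\in(0,1)$.

The dependence between the blocks is measured by
$$
\mathbf R=\boldsymbol\Sigma_{22\cdot1}^{-1/2}\boldsymbol\Sigma_{21}\boldsymbol\Sigma_{11}^{-1}\boldsymbol\Sigma_{12}\boldsymbol\Sigma_{22\cdot1}^{-1/2},\qquad 
\boldsymbol\Sigma_{22\cdot1}=\boldsymbol\Sigma_{22}-\boldsymbol\Sigma_{21}\boldsymbol\Sigma_{11}^{-1}\boldsymbol\Sigma_{12}.
$$
Its eigenvalues are $u_k/(1-u_k)$, where $u_k=\rho_k^2$ and $\rho_1,\dots,\rho_{p_2}$ are the population canonical correlations, with $\rho_k=0$ for $k>p_1$. Similarly,
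$$
v_i=\tau_n\frac{\lambda_i}{1-\lambda_i},\qquad \tau_n=\frac{n-p_1}{p_1}\to\tau=\frac{1-c_1}{c_1},
\tag{2.1}
$$
where the $\lambda_i\in[0,1)$ are the squared sample canonical correlations. We work with the measures
$$
\pi_n=\frac1n\sum_{k=1}^{p_2}\delta_{u_k},\qquad \hat\nu_n=\frac1n\sum_{i=1}^{p_2}\delta_{\lambda_i},
$$
both of mass $y_2$.

To define the centering, fix $n$ and consider the *replicated model* with sizes $\ell n,\ell p_1,\ell p_2$, in which every $\rho_k$ is repeated $\ell$ times. Let $F_n^*$ be the limit of its empirical spectral distribution as $\ell\to\infty$. Theorem 2 shows that this limit exists and characterizes it by an equation. Under $H_0$ it is the classical Fisher law with ratios $p_2/p_1$ and $p_2/(n-p_1)$.

## 3. The test statistics and their null distribution

The criteria of Wilks, Lawley–Hotelling and Bartlett–Nanda–Pillai are $T_a=\sum_if_a(v_i)$ with
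$$
f_W(v)=\log(1+v),\qquad f_{LH}(v)=v,\qquad f_{BNP}(v)=\frac v{1+v}.
$$
Let $h=(\gamma_1+\gamma_2-\gamma_1\gamma_2)^{1/2}$, and let $\xi_0<-1$ solve $(1+h\xi)(1+h/\xi)=-(1-\gamma_2)^2$.

**Theorem 1.** *Under $H_0$, the statistic $T_a-p_2\int f_a\,dF_n^*$ converges in distribution to $\mathcal N(\mu_a,\sigma_a^2)$, where*
$$
\begin{aligned}
\mu_W&=\frac12\log\frac{\xi_0^2-1}{(\xi_0+\gamma_2/h)^2},&\sigma_W^2&=2\log\frac{\xi_0^2}{\xi_0^2-1},\\
\mu_{LH}&=\frac{\gamma_2}{(1-\gamma_2)^2},&\sigma_{LH}^2&=\frac{2h^2}{(1-\gamma_2)^4},\\
\mu_{BNP}&=\frac{(1-\gamma_2)^2\xi_0^2(h+\gamma_2\xi_0)}{h(\xi_0^2-1)^2(h\xi_0+\gamma_2)},&\sigma_{BNP}^2&=\frac{2(1-\gamma_2)^4\xi_0^4}{h^2(\xi_0^2-1)^4}.
\end{aligned}
$$

In the notation of BDP, $\xi_0$ is the limit of $-w_n/d_n$. The first two lines agree with their Theorem 1, while the third differs from the values printed there. We obtain Theorem 1 as the case $\mathbf R=\mathbf O$ of Theorem 3.

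## 4. Distributional properties under the alternative

Given parameters $(y_1,y_2,\pi)$, where $\pi$ is a measure of mass $y_2$ on $[0,1]$, write $d_j=1-y_j$ and
$$
\psi(w)=\int\frac{1-u}{u-w}\,d\pi(u).
$$
For any measure $\nu$ of mass $y_2$ on $[0,1]$ and $z\in\mathbb C\setminus\mathbb R$, define
$$
\alpha=\frac{1-y_1-y_2}{1-z}+\int\frac{\lambda\,d\nu(\lambda)}{\lambda-z},\qquad 
\kappa_j=1-\frac{d_j}{\alpha},\qquad \omega=\frac{\kappa_1\kappa_2}{z},
\tag{4.1}
$$
and the residual
$$
\mathcal E=\alpha\Big(1-\frac z{\kappa_1}\Big)-\psi(\omega)=\alpha-\frac{\alpha-d_2}{\omega}-\psi(\omega).
\tag{4.2}
$$
We call $\nu$ a *solution* if $\mathcal E$ vanishes identically.

**Theorem 2.** *Suppose that $\pi_n\to\pi$ weakly. There is exactly one solution $\nu$ for $(c_1,c_2,\pi)$, and $\hat\nu_n\to\nu$ weakly almost surely. There is also exactly one solution $\nu_n$ for $(y_1,y_2,\pi_n)$, and $\nu_n\to\nu$. The distribution $F_n^*$ is the image of $\nu_n/y_2$ under the map (2.1).*

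The hypothesis holds if the spectral distribution of $\mathbf R$ converges weakly to some $G$. Then $F_n$ converges to the image $F$ of $\nu/c_2$ under $\lambda\mapsto\tau\lambda/(1-\lambda)$. Let $s$ be the Stieltjes transform of $F$. With $\alpha$ and $\omega$ computed from $\nu$, set
$$
z=\frac{v}{\tau+v},\qquad b(v)=1+\gamma_2vs(v)=\frac{(1-z)\alpha(z)}{1-c_1},\qquad w(v)=\frac{\omega(z)}{1-\omega(z)} .
\tag{4.3}
$$
Call $r$ *admissible* if, for every $\varepsilon>0$, we have $\mathbb P(v_1>r+\varepsilon)\to0$ and $F_n^*((r+\varepsilon,\infty))=0$ for all large $n$.

**Theorem 3.** *Suppose that $\varrho=\limsup\|\mathbf R\|<\infty$ and that the spectral distribution of $\mathbf R$ converges weakly. Then*
$$
r_0=\frac{\big(1+\sqrt{\gamma_1}+\sqrt\varrho\,(1+c_1^{-1/2})\big)^2}{(1-\sqrt{\gamma_2})^2}
$$
*is admissible. Let $r$ be any admissible number, and let $f,g$ be analytic in a neighbourhood of $[0,r]$. Then*
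$$
\Big(p_2\int f\,d(F_n-F_n^*),\ p_2\int g\,d(F_n-F_n^*)\Big)
$$
*converges in distribution to a Gaussian vector $(X_f,X_g)$ with*
$$
\mathbb E X_f=\frac1{4\pi i}\oint f(v)\,d\log\frac{b(v)^2}{w'(v)},
\tag{4.4}
$$
$$
\operatorname{Cov}(X_f,X_g)=-\frac1{2\pi^2}\oint\!\!\oint f(v)g(\tilde v)\frac{w'(v)w'(\tilde v)}{(w(v)-w(\tilde v))^2}\,dv\,d\tilde v .
\tag{4.5}
$$
*The contours are positively oriented, disjoint, and surround $[0,r]$ closely.*

We deduce Theorem 3 from the following result, which needs neither analyticity nor a bound on $\mathbf R$. Covariances of complex variables are taken without conjugation.

**Proposition 1.** *Suppose that $\pi_n\to\pi$ weakly, and let $Z_n(f)=n\int f\,d(\hat\nu_n-\nu_n)$ for $f\in C^\infty[0,1]$. There are constants $C,L$ such that, for all large $n$,*
$$
\mathbb E|Z_n(f)|^2\le C\|f\|_{C^L}^2 .
\tag{4.6}
$$
*The finite-dimensional distributions of $Z_n$ converge to those of a Gaussian process $Z$, which is linear in $f$ and also satisfies (4.6). It is determined by the variables $M(z)=Z((\cdot-z)^{-1})$, $z\notin\mathbb R$, whose mean and covariance are*
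$$
\mu(z)=\frac{\omega''}{2\omega'}-\frac{((1-\omega)\alpha)'}{(1-\omega)\alpha},\qquad 
K(z,\zeta)=\frac{2\omega'(z)\omega'(\zeta)}{(\omega(z)-\omega(\zeta))^2}-\frac{2}{(z-\zeta)^2}.
$$

**Remark 1** (The system of BDP). Theorem 2 of BDP describes $s$ by three equations involving auxiliary Stieltjes transforms $m_H$ and $m_{\tilde H}$. Put $x=vb(v)=z\alpha/c_1$. Their first equation reads $1+\gamma_1m_H(x)=\kappa_1/z$. Their second then gives $\gamma_1m_{\tilde H}(\tilde x)=1-z/\kappa_1$ at $\tilde x=\omega\alpha/c_1$. Hence $1-c_2-c_2\tilde x\,m_{\tilde H}(\tilde x)=(1-\omega)\alpha$. The argument of $m_G$ in their third equation is therefore $w(v)$, and that equation becomes $\mathcal E=0$. So $F$ is their limiting distribution.

**Remark 2** (The printed statement). Theorem 3 of BDP has to be amended in three places.

(a) The centering must be computed from the spectrum of $\mathbf R$. Their proof uses such a centering, although their symbol $F_n^*$ was introduced for the null law.

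(b) They take $r=2\{(1+\sqrt{\gamma_1})^2+\varrho(1+\sqrt{c_1})^2\}/(1-\sqrt{\gamma_2})^2$, in which the second summand lacks a factor $1/c_1$. For $\mathbf R=\mathbf I$ and $c_1=c_2=0.01$ this gives $r<13$, whereas the mean eigenvalue tends to $(1+1/c_1)/(1-\gamma_2)>100$. With the factor restored, $r\ge r_0$. Theorem 3 also covers the printed $r$ whenever it is admissible.

(c) Let $G=\delta_0$ and $f(v)=g(v)=v$, so that the last summands of their mean and covariance vanish. Their function $B$ satisfies $B(x)=\gamma_1x^{-2}+O(x^{-3})$ at infinity, so their mean equals $\mu_{LH}+\gamma_1/(1-\gamma_2)$. But under $H_0$ the exact value $\mathbb E\operatorname{tr}\mathbf W\mathbf T^{-1}=p_2(n-p_1)/(n-p-1)$ gives $\mu_{LH}$. In their covariance, the second summand alone equals (4.5), because $\tilde x=w/c_1$ in this case. The first summand adds $2\gamma_2(1-\gamma_2)^{-1}\int v^2dF>0$, which contradicts their own value of $\sigma_{LH}^2$. Formulas (4.4) and (4.5) replace the printed expressions.

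## 5. Appendix: Proofs

Throughout, $y_1+y_2\le1-\delta$ for a fixed $\delta>0$, and $n$ is large. The variable $z\notin\mathbb R$ stays in a fixed bounded set, and $\eta=\min(1,|\operatorname{Im}z|)$. We write $O_\eta(x)$ for a quantity bounded by $C\eta^{-C}x$, where $C$ depends only on $\delta$ and that set. Hats mark the quantities (4.1) and (4.2) computed from $\hat\nu_n$ with parameters $(y_1,y_2,\pi_n)$.

**Lemma 1.**

(a) *For every measure $\nu$ of mass $y_2$ on $[0,1]$ and every $u\in[0,1]$, the numbers $\alpha,\kappa_1,\kappa_2,\omega-u$ and their reciprocals are $O_\eta(1)$.*

(b) *There is at most one solution. Suppose that a sequence of parameters converges, and that the residuals of a corresponding sequence of measures tend to zero at every point of a set with an accumulation point in $\mathbb C^+$. Then these measures converge weakly to a solution for the limiting parameters.*

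(c) *For a solution, $\omega$ is injective. The derivative of $\mathcal E$ with respect to $\alpha$, at fixed $z$, equals $j(z)/z$, where $j=(1-\omega)/\omega'$.*

**Proof.** (a) By conjugation we may assume $\operatorname{Im}z>0$. Then $\operatorname{Im}\alpha\ge\delta\operatorname{Im}z/|1-z|^2$ and $|\alpha|\le1/\eta$. This gives the bounds on $\alpha$ and $\kappa_j$, together with $\operatorname{Im}\kappa_j\ge\eta^3/C$.

The function $\underline m=(\alpha-d_1)/z$ is the Stieltjes transform of $\nu+(1-y_1-y_2)\delta_1$, which has mass $d_1$. By the Cauchy–Schwarz inequality,
$$
\operatorname{Im}(\underline m\,\bar\alpha)=d_1\operatorname{Im}\underline m-|\underline m|^2\operatorname{Im}z\ge0 .
$$
Since $z/\kappa_1=\alpha/\underline m$, we get $\operatorname{Im}(z/\kappa_1)\le0$. Hence
$$
|\omega-u|=|\kappa_1/z|\,|\kappa_2-uz/\kappa_1|\ge|\kappa_1/z|\operatorname{Im}\kappa_2 ,
$$
which is the remaining lower bound.

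(b) For a solution, (4.1) and (4.2) give
$$
\alpha=A(\omega),\qquad z=\frac1\omega\Big(1-\frac{d_1}{A(\omega)}\Big)\Big(1-\frac{d_2}{A(\omega)}\Big),\qquad A(w)=\frac{w\psi(w)-d_2}{w-1}.
\tag{5.1}
$$
The function $A$ has a simple zero at infinity. So the expression for $z$, as a function of $\omega$, has a simple pole at infinity and is injective near it. By (4.1), $\alpha$ also has a simple zero at $z=\infty$, so $\omega(z)\to\infty$ as $z\to\infty$. Thus (5.1) determines $\omega$ and $\alpha$ for large $z$, and hence determines $\nu$.

By (a), the residual is analytic in $z$ and continuous in the measure and the parameters. Every weak limit point of the given measures is therefore a solution. Compactness and uniqueness give convergence.

(c) Injectivity follows from (5.1), so $\omega'\neq0$. View the last expression in (4.2) as a function of $(\alpha,\omega)$, with partial derivatives $\mathcal E_\alpha=(\omega-1)/\omega$ and $\mathcal E_\omega$. Let $\omega_\alpha$ be the derivative of $\omega$ in $\alpha$ at fixed $z$. Along a solution, $\mathcal E_\alpha\alpha'+\mathcal E_\omega\omega'=0$ and $\omega'=\omega_\alpha\alpha'-\omega/z$. Hence
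$$
(\mathcal E_\alpha+\mathcal E_\omega\omega_\alpha)\,\omega'=\mathcal E_\alpha(\omega'-\omega_\alpha\alpha')=\frac{1-\omega}z .\qquad\square
$$

We now set up the integration by parts. A change of basis within each block leaves the $\lambda_i$ unchanged, so we may take the data in canonical form. The two blocks are then matrices $\mathbf X$ of size $p_1\times n$ and $\mathbf Y$ of size $p_2\times n$, with rows $X_k,Y_k\in\mathbb R^n$. All entries are standard normal, and the only nonzero correlations are $\rho_k$ between corresponding coordinates of $X_k$ and $Y_k$.

Let $P$ be the orthogonal projection onto the row space of $\mathbf X$, and put $P^\perp=I-P$ and $D=P-zI$. The dot product below is bilinear. Choose an orthonormal basis $(\mathbf h_i)$ of the row space of $\mathbf Y$ with $\mathbf h_i\cdot P\mathbf h_l=\lambda_i\delta_{il}$. Then
$$
\Pi(z)=\mathbf Y^\top(\mathbf YD\mathbf Y^\top)^{-1}\mathbf Y=\sum_i\frac{\mathbf h_i\mathbf h_i^\top}{\lambda_i-z}.
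$$
By (4.1), the trace $t=\operatorname{tr}(P^\perp\Pi)=\sum_i(1-\lambda_i)/(\lambda_i-z)$ satisfies
$$
n-p_1+zt=n(1-z)\hat\alpha,\qquad n-p_1+t=n(1-z)\hat\alpha\hat\kappa_1/z .
\tag{5.2}
$$

Fix $k\le p_2$, and write $\rho=\rho_k$, $u=u_k$. Let $\mathbf e_k$ be the $k$th unit vector and define
$$
\mathbf x^*=\mathbf X^\top(\mathbf X\mathbf X^\top)^{-1}\mathbf e_k,\qquad 
\mathbf y^*=\mathbf Y^\top(\mathbf Y\mathbf Y^\top)^{-1}\mathbf e_k,\qquad 
\mathbf g=\Pi\mathbf y^*=\mathbf Y^\top(\mathbf YD\mathbf Y^\top)^{-1}\mathbf e_k .
$$
If $k>p_1$, then $\rho=0$ and all terms involving $X_k$ or $\mathbf x^*$ are omitted. Put
$$
a_i=n(1-u)(\mathbf y^*\cdot\mathbf h_i)^2,\qquad \tilde a_i=n(1-u)\rho\,(\mathbf x^*\cdot\mathbf h_i)(\mathbf y^*\cdot\mathbf h_i),
$$
and
$$
\begin{gathered}
U_k(z)=\sum_i\frac{a_i}{\lambda_i-z}=n(1-u)\,\mathbf y^*\cdot\mathbf g,\qquad 
\tilde U_k(z)=\sum_i\frac{\tilde a_i}{\lambda_i-z}=n(1-u)\rho\,\mathbf x^*\cdot\mathbf g,\\
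\Gamma_k=Y_k\cdot P^\perp\mathbf g .
\end{gathered}
$$
The number $|\mathbf y^*|^{-1}$ is the distance from $Y_k$ to the span of the other rows of $\mathbf Y$. Thus $|\mathbf y^*|^{-2}\sim\chi^2_{n-p_2+1}$, and likewise $|\mathbf x^*|^{-2}\sim\chi^2_{n-p_1+1}$. Since $\mathbb E(\chi_d^2)^{-2}=1/((d-2)(d-4))$, we have, uniformly in $k$,
$$
\mathbb E\Big(\sum_i(a_i+|\tilde a_i|)\Big)^2\le C .
\tag{5.3}
$$

In what follows, $\varphi$ is a smooth function of finitely many traces $\operatorname{tr}\Pi(\zeta)$, $\zeta\notin\mathbb R$. We write $\varphi_i=\partial\varphi/\partial\lambda_i$ and
$$
\|\varphi\|=(\mathbb E|\varphi|^2)^{1/2}+\max_i\sup|\varphi_i| .
$$

**Lemma 2.** *With primes denoting derivatives in $z$,*
$$
\mathbb E\Big[\Big(\frac{1-u+(1-uz)\Gamma_k}{1-z}-d_2U_k-d_1\tilde U_k\Big)\varphi\Big]=-\frac1n\mathbb E[U_k\varphi],
\tag{5.4}
$$
$$
\mathbb E\big[(\Gamma_k-(1-z)\hat\alpha U_k)\varphi\big]=\frac1n\mathbb E\Big[z\big((1-z)U_k\big)'\varphi-2\sum_i\frac{a_i\lambda_i(1-\lambda_i)}{\lambda_i-z}\varphi_i\Big],
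\tag{5.5}
$$
$$
\mathbb E\Big[\Big(u\Gamma_k-\frac{(1-z)\hat\alpha\hat\kappa_1}z\tilde U_k\Big)\varphi\Big]=\frac1n\mathbb E\Big[\big((1-z)\tilde U_k\big)'\varphi-2\sum_i\frac{\tilde a_i(1-\lambda_i)}{\lambda_i-z}\varphi_i\Big].
\tag{5.6}
$$

**Proof.** Given all other rows of $\mathbf X$ and $\mathbf Y$, the vector $Y_k-\rho X_k$ is $\mathcal N(0,(1-u)I)$. So for a vector field $\mathbf f$,
$$
\mathbb E\big[\big((Y_k-\rho X_k)\cdot\mathbf f-(1-u)\operatorname{div}_{Y_k}\mathbf f\big)\varphi\big]=(1-u)\,\mathbb E[\mathbf f\cdot\nabla_{Y_k}\varphi],
\tag{5.7}
$$
and the same holds with $X_k$ and $Y_k$ exchanged. The fields used below are singular only on a subspace of codimension at least $\delta n$. For fixed $n$ and $z$, the products $\mathbf f\varphi$ and their first derivatives are bounded by a multiple of $1+|\mathbf x^*|^2+|\mathbf y^*|^2$. This is integrable, so (5.7) applies.

Moving $X_k$ in the direction $\vartheta$ changes $P$ at the rate $P^\perp\vartheta\,\mathbf x^{*\top}+\mathbf x^*\vartheta^\top P^\perp$. Differentiating the inverse matrix in $\mathbf g$ gives the Jacobians
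$$
\frac{\partial\mathbf g}{\partial Y_k}=(\mathbf y^*\cdot\mathbf g)(I-\Pi D)-\mathbf g\mathbf g^\top D,\qquad 
\frac{\partial\mathbf g}{\partial X_k}=-(\mathbf x^*\cdot\mathbf g)\Pi P^\perp-\Pi\mathbf x^*\mathbf g^\top P^\perp .
$$
We take traces, using $\operatorname{tr}\Pi D=p_2$, $\mathbf g\cdot D\mathbf g=\mathbf y^*\cdot\mathbf g$, $DP^\perp=-zP^\perp$ and $P^\perp\mathbf x^*=0$. This gives
$$
\begin{aligned}
\operatorname{div}_{Y_k}\mathbf g&=(n-p_2-1)\,\mathbf y^*\cdot\mathbf g,\\
\operatorname{div}_{X_k}P\mathbf g&=(n-p_1)\,\mathbf x^*\cdot\mathbf g,\\
\operatorname{div}_{Y_k}P^\perp\mathbf g&=(n-p_1+zt)\,\mathbf y^*\cdot\mathbf g+z\,\mathbf y^*\cdot\Pi P^\perp\Pi\mathbf y^*,\\
\operatorname{div}_{X_k}P^\perp\mathbf g&=-(n-p_1+t)\,\mathbf x^*\cdot\mathbf g-\mathbf x^*\cdot\Pi P^\perp\Pi\mathbf y^* .
\end{aligned}
$$
Here $\Pi P^\perp\Pi=((1-z)\Pi)'$, as one sees in the basis $(\mathbf h_i)$. First-order perturbation of the eigenvalues gives
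$$
\nabla_{Y_k}\varphi=2\sum_i\varphi_i(\mathbf y^*\cdot\mathbf h_i)(P-\lambda_i)\mathbf h_i,\qquad 
\nabla_{X_k}\varphi=2\sum_i\varphi_i(\mathbf x^*\cdot\mathbf h_i)P^\perp\mathbf h_i .
$$
These formulas remain valid at multiple eigenvalues, because $\varphi$ is a function of traces.

Apply (5.7) to $\mathbf g$ in the row $Y_k$ and to $\rho P\mathbf g$ in the row $X_k$, and add. Both right-hand sides vanish. The terms without divergence add up to $Y_k\cdot\mathbf g-uY_k\cdot P\mathbf g$. From $Y_k\cdot D\mathbf g=1$ we get
$$
Y_k\cdot\mathbf g=\frac{1+\Gamma_k}{1-z},\qquad Y_k\cdot P\mathbf g=\frac{1+z\Gamma_k}{1-z},
$$
and (5.4) follows.

Next apply (5.7) to $P^\perp\mathbf g$ in the row $Y_k$, and to $\rho P^\perp\mathbf g$ in the row $X_k$. We have $X_k\cdot P^\perp\mathbf g=0$ and $\mathbf h_i\cdot P^\perp\mathbf g=(1-\lambda_i)(\mathbf y^*\cdot\mathbf h_i)/(\lambda_i-z)$. Together with (5.2), this yields (5.5) and (5.6). $\square$

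We now eliminate $U_k$ and $\tilde U_k$ from the left-hand sides. With all hatted quantities evaluated at $z$, define
$$
\begin{aligned}
\Psi(\zeta)&=\frac1n\sum_k\frac{1-\zeta}{u_k-\hat\omega}\Big(\frac{d_2}{\hat\alpha}\,\zeta U_k(\zeta)+\frac{d_1z}{\hat\alpha\hat\kappa_1}\tilde U_k(\zeta)\Big),\\
B&=\Psi'(z)+\frac1n\sum_k\frac{\hat\kappa_2(1-z)U_k(z)}{u_k-\hat\omega},
\end{aligned}
$$
where $\Psi'$ is the derivative in $\zeta$. Up to an affine function of $\zeta$, we have $\Psi(\zeta)=\sum_i\Psi_i/(\lambda_i-\zeta)$, where
$$
\Psi_i=\frac1n\sum_k\frac{1-\lambda_i}{u_k-\hat\omega}\Big(\frac{d_2}{\hat\alpha}\lambda_ia_i+\frac{d_1z}{\hat\alpha\hat\kappa_1}\tilde a_i\Big)
$$
and $a_i,\tilde a_i$ depend on $k$.

**Lemma 3.** *We have*
$$
\mathbb E[n\hat{\mathcal E}\varphi]=\mathbb E\Big[B\varphi-2\sum_i\frac{\Psi_i\varphi_i}{\lambda_i-z}\Big]+O_\eta(\|\varphi\|/n)
\tag{5.8}
$$
*and $\mathbb E|n\hat{\mathcal E}|^2=O_\eta(1)$. Moreover, uniformly in $k$ and up to errors $O_\eta(\|\varphi\|/n)$,*
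$$
\mathbb E[(1-z)U_k\varphi]=\mathbb E\Big[\frac{\hat\kappa_1(1-u)}{z\hat\alpha(u-\hat\omega)}\varphi\Big],\qquad 
\mathbb E[(1-z)\tilde U_k\varphi]=\mathbb E\Big[\frac{u(1-u)}{\hat\alpha(u-\hat\omega)}\varphi\Big].
\tag{5.9}
$$

**Proof.** Let $q$ be a product of a bounded number of factors among $z$, $1-z$, $\hat\alpha$, $\hat\kappa_j$, $u-\hat\omega$ and their reciprocals. By Lemma 1(a) and $\partial\hat\alpha/\partial\lambda_i=-z/(n(\lambda_i-z)^2)$, we have $|q|+n|q_i|=O_\eta(1)$. If Lemma 2 is applied to $q\varphi$, the terms containing $q_i$ are $O_\eta(\|\varphi\|/n^2)$ by (5.3). Up to this error we may therefore multiply the integrands in Lemma 2 by such factors. All right-hand sides are then $O_\eta(\|\varphi\|/n)$.

Multiply (5.4) by $1-z$. Subtract $d_2/\hat\alpha$ times (5.5) and $d_1z/(\hat\alpha\hat\kappa_1)$ times (5.6). On the left, $U_k$ and $\tilde U_k$ cancel, and the coefficient of $\varphi$ becomes
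$$
1-u+\Gamma_k\Big(\hat\kappa_2-\frac{uz}{\hat\kappa_1}\Big)=-(u-\hat\omega)\Big(\frac{z\Gamma_k}{\hat\kappa_1}-\frac{1-u}{u-\hat\omega}\Big).
\tag{5.10}
$$
Thus in (5.5) and (5.6) we may replace $\Gamma_k$ by $\hat\kappa_1(1-u)/(z(u-\hat\omega))$ at a cost of $O_\eta(\|\varphi\|/n)$. This proves (5.9).

Now divide the combined identity by $-(u-\hat\omega)$ and sum over $k$. We have $\sum_k\Gamma_k=t$, and $zt=n\hat\alpha(\hat\kappa_1-z)$ by (5.2). So the left-hand sides add up to $\mathbb E[n\hat{\mathcal E}\varphi]$. On the right, use
$$
(1-z)U_k+\frac{d_2}{\hat\alpha}z\big((1-z)U_k\big)'=\frac{d_2}{\hat\alpha}\big(z(1-z)U_k\big)'+\hat\kappa_2(1-z)U_k
$$
to obtain (5.8).

Finally, the right-hand side of (5.8) is $O_\eta(\|\varphi\|)$. Take for $\varphi$ the complex conjugate of $n\hat{\mathcal E}$, for which $\varphi_i=O_\eta(1)$. Then the finite number $N=(\mathbb E|n\hat{\mathcal E}|^2)^{1/2}$ satisfies $N^2=O_\eta(N+1)$, so $N=O_\eta(1)$. $\square$

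**Proof of Theorem 2.** By Lemma 3 and the Borel–Cantelli lemma, almost surely $\hat{\mathcal E}(z)\to0$ at all points of $\mathbb C^+$ with rational coordinates. Lemma 1(b) gives the existence and uniqueness of $\nu$ and the convergence $\hat\nu_n\to\nu$.

The replicated model has parameters $(y_1,y_2,\pi_n)$ for every $\ell$. Applying the result just proved as $\ell\to\infty$ gives $\nu_n$ and identifies $F_n^*$. Another application of Lemma 1(b) gives $\nu_n\to\nu$. $\square$

Put $M_n(z)=Z_n((\cdot-z)^{-1})$, and let $j_n$ be the function $j$ of Lemma 1(c) for the solution $\nu_n$. The next lemma shows that the residual controls $M_n$.

**Lemma 4.** *We have $\mathbb E|M_n(z)|^2=O_\eta(1)$ and $\mathbb E|n\hat{\mathcal E}(z)-j_n(z)M_n(z)|=O_\eta(1/n)$.*

**Proof.** Let $\Delta=M_n/n$. The functions $\alpha$ belonging to $\hat\nu_n$ and $\nu_n$ differ by $z\Delta$. Since $\alpha$ is affine in the measure, Lemma 1(a) applies on the whole segment between these two values. Taylor's formula and Lemma 1(c) give
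$$
\hat{\mathcal E}=j_n\Delta+O_\eta(|\Delta|^2),\qquad 1/j_n=O_\eta(1).
\tag{5.11}
$$
Let $\mathcal D_\eta$ be the intersection of $\{\operatorname{Im}z\ge\eta\}$ with a fixed closed disc about $0$ of radius at least $2$. On this convex set,
$$
|\Delta|\le L_\eta(|\hat{\mathcal E}|+|\Delta|^2),\qquad L_\eta=C\eta^{-C}\ge L_1\ge1 .
$$
By Lemma 1(b) there is $\varepsilon_0>0$ such that, for all large $n$ and every sample, $\sup_{\mathcal D_1}|\hat{\mathcal E}|<\varepsilon_0$ implies $|\Delta(i)|\le1/(2L_1)$. Otherwise we would find a subsequence along which $\hat\nu_n$ and $\nu_n$ both tend to $\nu$ while $\Delta(i)\not\to0$.

Put $\varepsilon=\sup_{\mathcal D_\eta}|\hat{\mathcal E}|$, and suppose first that $\varepsilon<\min(\varepsilon_0,1/(4L_\eta^2))$. Then $|\Delta(i)|\le2L_1\varepsilon<1/(2L_\eta)$. At any point of $\mathcal D_\eta$ where $|\Delta|\le1/(2L_\eta)$, we in fact have $|\Delta|\le2L_\eta\varepsilon<1/(2L_\eta)$. By connectedness, $|\Delta|\le2L_\eta\varepsilon$ on all of $\mathcal D_\eta$. For larger $\varepsilon$, the trivial bound $|\Delta|\le2/\eta$ is itself $O_\eta(\varepsilon)$. So $\Delta=O_\eta(\varepsilon)$ in both cases.

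Since $\hat{\mathcal E}$ is analytic, the mean value inequality on discs of radius $\eta/2$ and Lemma 3 give $\mathbb E\varepsilon^2=O_\eta(n^{-2})$. This proves the first claim, and the second follows from (5.11). $\square$

**Proof of Proposition 1.** Fix a real-valued finite combination $\Lambda_n=\sum_l\beta_lM_n(\zeta_l)$ and a real number $x$, and let $\varphi=e^{ix\Lambda_n}$. Then $\|\varphi\|$ is bounded. By partial fractions, the last term under the expectation in (5.8) is
$$
-2\sum_i\frac{\Psi_i\varphi_i}{\lambda_i-z}=ix\varphi\sum_l\beta_l\;2\,\partial_\zeta\frac{\Psi(\zeta)-\Psi(z)}{\zeta-z}\Big|_{\zeta=\zeta_l}.
\tag{5.12}
$$

We first compute the limit of $\Psi$. From now on the parameters are $(c_1,c_2,\pi)$. A subscript $0$ marks values at $z$, while $\alpha,\kappa_j,\omega$ are evaluated at $\zeta$. Put $\theta=z/\kappa_1(z)$. Apply (5.9) at $\zeta$, absorbing into $\varphi$ the coefficients of $\Psi$ that depend on $\hat\alpha(z)$. Theorem 2 and dominated convergence then give $\mathbb E[\Psi(\zeta)\varphi]=\Psi_\infty(\zeta)\mathbb E\varphi+o(1)$, where
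$$
\Psi_\infty(\zeta)=\frac1{\alpha_0\alpha}\int\frac{(1-u)(d_2\kappa_1+\theta d_1u)}{(u-\omega_0)(u-\omega)}\,d\pi(u).
$$
By (5.3), both sides are analytic and locally bounded in $\zeta$, uniformly in $n$. So this relation may be differentiated in $\zeta$.

The equation $\mathcal E=0$ has the two forms
$$
\psi(\omega)=\alpha(1-\zeta/\kappa_1),\qquad \omega\psi(\omega)=\alpha(\omega-1)+d_2 .
$$
Using these together with $d_j/\alpha=1-\kappa_j$, $\kappa_1\kappa_2=\zeta\omega$ and $\kappa_2(z)=\theta\omega_0$, we find
$$
\begin{aligned}
(\omega_0-\omega)\Psi_\infty(\zeta)
&=\frac{d_2\kappa_1}{\alpha_0\alpha}\big(\psi(\omega_0)-\psi(\omega)\big)+\frac{\theta d_1}{\alpha_0\alpha}\big(\omega_0\psi(\omega_0)-\omega\psi(\omega)\big)\\
&=(1-\theta)(\kappa_1-\zeta\omega)-(1-\theta\omega_0)(\kappa_1-\zeta)\\
&\qquad+\theta(1-\kappa_1)(\omega_0-1)-(\theta-z)(\omega-1).
\end{aligned}
$$
The terms containing $\kappa_1$ cancel, and what remains is
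$$
\Psi_\infty(\zeta)=(\omega_0-1)\frac{z-\zeta}{\omega_0-\omega}+(1-\theta)\zeta+\theta-z .
\tag{5.13}
$$

Both constants can be read off from (5.13). First,
$$
2\,\partial_\zeta\frac{\Psi_\infty(\zeta)-\Psi_\infty(z)}{\zeta-z}=2(\omega_0-1)\,\partial_\zeta\Big(\frac1{\omega-\omega_0}-\frac1{\omega_0'(\zeta-z)}\Big)=j(z)K(z,\zeta).
$$
Second, (5.9) also gives $\mathbb E[B\varphi]=B_\infty\mathbb E\varphi+o(1)$ with $B_\infty=\Psi_\infty'(z)+\omega_0\psi'(\omega_0)/\alpha_0$. Since $1-\theta=\psi(\omega_0)/\alpha_0$,
$$
B_\infty=\frac{(1-\omega_0)\omega_0''}{2\omega_0'^2}+\frac{\psi(\omega_0)+\omega_0\psi'(\omega_0)}{\alpha_0}=j(z)\mu(z).
$$
The last step uses the derivative of $\omega\psi(\omega)=\alpha(\omega-1)+d_2$.

Insert these limits in (5.8) and (5.12). By Lemma 4 and $j_n(z)\to j(z)\ne0$,
$$
\mathbb E[M_n(z)\varphi]=\Big(\mu(z)+ix\sum_l\beta_lK(z,\zeta_l)\Big)\mathbb E\varphi+o(1).
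$$
Hence $\Phi_n(x)=\mathbb Ee^{ix\Lambda_n}$ satisfies
$$
\Phi_n'(x)=(i\mu_\Lambda-x\sigma_\Lambda^2)\Phi_n(x)+o(1),\qquad 
\mu_\Lambda=\sum_l\beta_l\mu(\zeta_l),\quad\sigma_\Lambda^2=\sum_{l,m}\beta_l\beta_mK(\zeta_l,\zeta_m).
$$
The error is bounded on compact intervals, because $\mathbb E|\Lambda_n|$ is bounded. Solving the equation with $\Phi_n(0)=1$ gives $\Phi_n(x)\to\exp(i\mu_\Lambda x-\sigma_\Lambda^2x^2/2)$. This is the asserted convergence for the variables $M_n(z)$.

For general $f$ we use the Helffer–Sjöstrand formula (Davies, 1995, Section 2.2). For every $L\ge2$, a function $f\in C^\infty[0,1]$ has an extension $\tilde f$ to $\mathbb C$, supported in a fixed disc, such that
$$
|\bar\partial\tilde f(z)|\le C_L\|f\|_{C^L}|\operatorname{Im}z|^{L-1},\qquad 
f(\lambda)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial\tilde f(z)}{\lambda-z}\,d^2z\quad(0\le\lambda\le1).
$$
Thus $Z_n(f)=\pi^{-1}\int\bar\partial\tilde f\,M_n\,d^2z$, and Lemma 4 gives (4.6) for large enough $L$.

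With an extension of higher order, the same integral converges in $C^L[0,1]$. So $f$ is a $C^L$-limit of finite combinations of the functions $(\cdot-z)^{-1}$. By (4.6), the corresponding approximation of $Z_n(f)$ holds in mean square, uniformly in $n$. The Gaussian limit therefore extends to $f$, and the Cramér–Wold device gives joint convergence. The bound (4.6) passes to $Z$ by Fatou's lemma. $\square$

**Proof of Theorem 3.** Dividing each $Y_k$ by $\sqrt{1-u_k}$ turns $\mathbf Y$ into $\mathbf C\mathbf X+\mathbf E$. Here $\|\mathbf C\|^2=\|\mathbf R\|$, and $\mathbf E$ is a standard Gaussian matrix independent of $\mathbf X$. Hence
$$
v_1\le\tau_n\,\frac{(\|\mathbf C\|\,\|\mathbf X\|+\|\mathbf EP\|)^2}{\lambda_{\min}(\mathbf EP^\perp\mathbf E^\top)} .
$$
For a standard Gaussian $N\times m$ matrix with $m\le N$, all singular values lie within $\sqrt m+x$ of $\sqrt N$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Apply this to $\mathbf X$ and, conditionally on $\mathbf X$, to the restrictions of $\mathbf E$ to the ranges of $P$ and $P^\perp$. We get $\mathbb P(v_1>r_0+\varepsilon)\to0$.

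The same estimate for the replicated model bounds the support of $F_n^*$ by the expression for $r_0$ with $y_1,y_2,\|\mathbf R\|$ in place of $c_1,c_2,\varrho$. So $r_0$ is admissible.

Now let $r$ be admissible. Multiply $f$ by a smooth cutoff that equals one near $[0,r]$ and has compact support in the domain of $f$. Compose the product with the map (2.1), and call the result $f_n$. Then $f_n$ converges in $C^\infty[0,1]$ to a function $f_\infty$, and
$$
p_2\int f\,d(F_n-F_n^*)=Z_n(f_n)
$$
with probability tending to one. By Proposition 1, including (4.6), this converges to $X_f=Z(f_\infty)$, jointly with the statistic for $g$.

Let $I_r=[0,r/(\tau+r)]$. By admissibility, $Z$ annihilates every function that vanishes near $I_r$. Take a contour closely surrounding $I_r$, and a smooth cutoff $\chi$ that equals one near $I_r$ and is supported inside the contour. The variable $Z(\chi/(\cdot-z))$ is analytic in mean square for $z\notin\operatorname{supp}\chi$, and it equals $M(z)$ for non-real $z$. So $M$ extends analytically to the whole contour. Cauchy's formula and (4.6) give
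$$
X_f=-\frac1{2\pi i}\oint f\Big(\frac{\tau z}{1-z}\Big)M(z)\,dz .
$$

By (4.3), $(1-\omega)^2\alpha^2/\omega'(z)$ is a constant multiple of $b(v)^2/w'(v)$. Thus $\mu(z)\,dz=-\tfrac12\,d\log(b^2/w')$, which gives (4.4). In the covariance, the term $(z-\zeta)^{-2}$ integrates to zero over disjoint contours. The remaining form $d\omega(z)\,d\omega(\zeta)/(\omega(z)-\omega(\zeta))^2$ is unchanged by the Möbius map $\omega\mapsto w$. This gives (4.5). $\square$

**Proof of Theorem 1.** For $\pi=c_2\delta_0$, equation (5.1) gives $\alpha=1+w$ and $z=(w+c_1)(w+c_2)/(w(1+w))$. Put
$$
\xi=\frac{(1-c_1-c_2)w-c_1c_2}{\sqrt{c_1c_2(1-c_1)(1-c_2)}} .
$$
Substituting in (4.3), we obtain
$$
v=\frac{(1+h\xi)(1+h/\xi)}{(1-\gamma_2)^2},\qquad 
\frac{b^2}{w'}=\text{const}\cdot\frac{\xi^2-1}{(\xi+\gamma_2/h)^2}.
$$
Here $\xi$ is the root with $|\xi|>1$, because $\alpha\to\infty$ as $v\to\infty$. Thus (4.4) and (4.5) reduce to the formulas of Zheng (2012).

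Take $f=\log(\cdot-v)$ and $g=\log(\cdot-\tilde v)$ with $v,\tilde v<0$. Evaluating the residues outside the contours gives
$$
\mathbb EX_f=\frac12\log\frac{\xi(v)^2-1}{(\xi(v)+\gamma_2/h)^2},\qquad 
\operatorname{Cov}(X_f,X_g)=-2\log\Big(1-\frac1{\xi(v)\xi(\tilde v)}\Big).
$$
The values at $v=\tilde v=-1$ give the constants for $T_W$. The first derivatives in each variable at $-1$ give those for $T_{BNP}$, using $\xi'(v)=(1-\gamma_2)^2\xi^2/(h(\xi^2-1))$. The coefficients of $-1/v$ and $1/(v\tilde v)$ at infinity give those for $T_{LH}$. $\square$

## References

Bai, Z., Hou, Z., Hu, J., Jiang, D. and Zhang, X. (2022). Limiting canonical distribution of two large-dimensional random vectors. In *Methodology and Applications of Statistics*. Springer.

Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. *Ann. Probab.* 32, 553–605.

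Bao, Z., Hu, J., Pan, G. and Zhou, W. (2019). Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case. *Ann. Statist.* 47, 612–640.

Bodnar, T., Dette, H. and Parolya, N. (2019). Testing for independence of large dimensional vectors. *Ann. Statist.* 47, 2977–3008. arXiv:1708.03964.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces I*, 317–366. North-Holland.

Davies, E. B. (1995). *Spectral Theory and Differential Operators*. Cambridge University Press.

Haagerup, U. and Thorbjørnsen, S. (2005). A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. *Ann. of Math.* 162, 711–775.

Jiang, D., Bai, Z. and Zheng, S. (2013). Testing the independence of sets of large-dimensional variables. *Sci. China Math.* 56, 135–147.

Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. *Duke Math. J.* 91, 151–204.

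Li, H. (2026). Adaptable regularized CCA tests for independence of high-dimensional random vectors. arXiv:2607.10500.

Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. *Ann. Probab.* 37, 1778–1840.

Najim, J. and Yao, J. (2016). Gaussian fluctuations for linear spectral statistics of large random covariance matrices. *Ann. Appl. Probab.* 26, 1837–1887.

Yang, Y. and Pan, G. (2015). Independence test for high dimensional data based on regularized canonical correlation coefficients. *Ann. Statist.* 43, 467–500.

Yao, J. (2013). *Estimation and fluctuations of functionals of large random matrices*. Thesis, Télécom ParisTech.

Zhang, X. (2023). The limiting spectral distribution of the sample canonical correlation matrix. arXiv:2309.13369.

Zheng, S. (2012). Central limit theorems for linear spectral statistics of large dimensional F-matrices. *Ann. Inst. Henri Poincaré Probab. Stat.* 48, 444–476.

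Zheng, S., Bai, Z. and Yao, J. (2015). CLT for linear spectral statistics of a rescaled sample precision matrix. *Random Matrices Theory Appl.* 4, 1550014.
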